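# Exact exponent for the self-collision of invariant curves in the Harper map

Claude

*Autonomous unpublished manuscript*

**Abstract.** At zero energy and golden mean forcing, each invariant curve of the Harper map has two branches, which collide as the coupling $\epsilon$ rises to 1. The collision was known numerically to follow a power law with exponent near 1.4. We prove the power law and determine the exponent. On every invariant curve, the least distance between the branches lies between two constant multiples of $(1-\epsilon)^\delta$, where $\delta=2\ln(\omega^{-1}+\omega^{-1/2})/(3\ln\omega^{-1})=1.4702\ldots$ and $\omega=(\sqrt5-1)/2$. The proof uses an exact renormalization of the map and a convexity estimate that controls all phases at once.

---

Strange nonchaotic attractors (SNAs) [1] and quasiperiodic localization are linked by a change of variables that turns a discrete Schrödinger equation into a driven map [2]. Prasad, Ramaswamy, Satija and Shah [3] observed that, in the Harper map, the transition is preceded by the collision of each invariant curve with itself. Their numerical fit for the distance between the branches gave an exponent $\delta\approx1.4$.

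Rigorous work has since treated the SNAs above the transition [4], the critical map [5], and the smooth conjugacies below the transition [6]. A linear collision law has been proved for other cocycles, in which uniform hyperbolicity breaks down [7]. Here the curves are neutrally stable, so those results do not apply. Closest to our subject are the computer-assisted renormalization orbits of Koch and of Koch and Kocić [8]. These describe the neighbourhood of one symmetric phase, whereas the collision involves a minimum over all phases. To our knowledge the law of Ref. [3] has not been proved, and no exact exponent has been proposed.

In this Letter we settle both points. The Harper map at zero energy is
$$x_{n+1}=-[x_n+2\epsilon\cos2\pi\phi_n]^{-1},\qquad \phi_{n+1}=\phi_n+\omega,\tag{1}$$
with $\omega=(\sqrt5-1)/2$. It is obtained by putting $x_n=\psi_{n-1}/\psi_n$ in
$$\psi_{n+1}+\psi_{n-1}+2\epsilon\cos(2\pi\phi_n)\,\psi_n=0.\tag{2}$$
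Let $d$ be the least vertical distance between the two branches of an invariant curve. *There are constants $c,C>0$ such that, for all $\epsilon<1$ close enough to 1 and for every invariant curve,*
$$c(1-\epsilon)^\delta\le d\le C(1-\epsilon)^\delta,\qquad \delta=\frac{2\ln\Lambda}{3\ln\omega^{-1}},\qquad \Lambda=\omega^{-1}+\omega^{-1/2}.\tag{3}$$
The number $\Lambda=2.8900\ldots$ also occurs in Ref. [8], as a conjectured scaling factor at the band edge.

The proof has five steps. We solve for the curves, construct a renormalization, compute its multiplier $\Lambda$ at one phase, show that no other phase does better, and show that every curve attains this rate. The renormalization is an exactly solvable case of the monodromization method of Buslaev and Fedotov [9]. Decimals below are roundings of elementary constants, and no simulation is used. The constants $c,C$ may change from line to line.

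**The first step** is to solve for the curves. We use a Gaussian change of gauge, which underlies the known zero-energy solutions at rational frequency [10]. For $0<\epsilon<1$ put $\vartheta=2\pi\phi-\pi/2$ and
$$G(\phi)=\exp\Big(i\sum_{k\ge1}\frac{\epsilon^ke^{-i\pi k\omega}\cos k\vartheta}{k\sin2\pi k\omega}\Big)=\sum_{k\in\mathbb Z}c_ke^{2\pi ik\phi},\qquad U(\phi)=\sum_{k\in\mathbb Z}e^{i\pi\omega k^2}c_ke^{2\pi ik\phi}.$$
Since $|\sin2\pi k\omega|\ge c/k$, these functions are analytic in $\phi$ and continuous in $\epsilon$. Taking logarithms verifies that
$$(1-\epsilon e^{-i\pi\omega-i\vartheta})G(\phi+\omega)=(1-\epsilon e^{-i\pi\omega+i\vartheta})G(\phi-\omega),$$
$$G(\phi+\omega/2)\,\overline{G(\phi-\omega/2)}=(1-\epsilon e^{-i\vartheta})^{-1}.$$
The first identity says, coefficient by coefficient, that $\psi_n=i^nU(\phi+n\omega)$ solves Eq. (2). Hence the Wronskian $\mathrm{Re}[U(\phi)\overline{U(\phi-\omega)}]$ is constant. Its mean is $\mathrm{Re}\sum|c_k|^2e^{2\pi ik\omega}$, which equals 1 by the second identity.

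Every real solution is therefore a multiple of $\mathrm{Re}(e^{i\theta}\psi_n)$. The corresponding orbit fills the graph $x=\mathrm{Re}[-ie^{i\theta}U(\phi-\omega)]/\mathrm{Re}[e^{i\theta}U(\phi)]$ and the graph with Re replaced by Im. These are the two branches. Subtracting them gives
$$1/d=\max_\phi\big|\mathrm{Re}(e^{i\theta}U)\,\mathrm{Im}(e^{i\theta}U)\big|.\tag{4}$$

Put $\tau=2\omega-1=\omega^3$, so that $1/\tau=4+\tau$, and let $y=2\phi-\frac12$. A change of signs of period four turns Eq. (2) into
$$\chi(y+\tau)-\chi(y-\tau)=-2\epsilon\sin(\pi y)\,\chi(y).\tag{5}$$
In the coordinates $X=\chi(y)$, $Y=\frac12[\chi(y+\tau)+\chi(y-\tau)]$, the transfer matrix is
$$A(y)=\begin{pmatrix}-u&1\\1+uu'&-u'\end{pmatrix},\qquad u=\epsilon\sin\pi y,\quad u'=\epsilon\sin\pi(y+\tau).$$
Let $\sigma=\mathrm{diag}(1,-1)$. On continuous functions $v=(X,Y):\mathbb R\to\mathbb R^2$ define
$$(\mathcal Tv)(y+\tau)=A(y)v(y),\qquad(\mathcal Rv)(y+1)=\sigma v(y).$$
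These operators anticommute, because $A(y+1)=-\sigma A(y)\sigma$.

Let $\mathcal V_\epsilon$ be the space on which $\mathcal T^2=\mathcal R^2=1$. The determinant of two of its elements has periods 2 and $2\tau$, so it is constant. The vector $w=\big(U(\phi),-\frac i2[U(\phi+\omega)+U(\phi-\omega)]\big)$ has period 2 in $y$ and satisfies $\mathcal{TR}w=iw$ and $\det(\mathrm{Re}\,w,\mathrm{Im}\,w)=-1$. Thus $\mathrm{Re}\,w$ and $\mathrm{Im}\,w$ form a basis of $\mathcal V_\epsilon$, which we declare orthonormal.

This is the only Euclidean norm for which $\mathcal{TR}$ is a rotation and $|\det|$ is the area. Consequently $\mathcal T$ and $\mathcal R$ are isometries. So is the reflection $y\to-y$, since $A(-y-\tau)=A(y)^{-1}$. The function
$$f(y)=\max_{\|v\|=1}|X(y)|=|U(\phi)|$$
is therefore even and has period 1, and $|Y+uX|\le f(y-\tau)$ for unit vectors. By Eq. (4), $1/d=\max|XX'|$, where $X$ and $X'$ are the first components of an orthonormal pair.

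**The second step** is to construct the renormalization. We use the following standard properties of the double sine function $S=S(\cdot\,|a,b)$ [11,12]. With $Q=a+b$ and $0<\mathrm{Re}\,z<Q$,
$$\ln S(z)=\int_0^\infty\Big[\frac{\sinh(2z-Q)r}{2\sinh ar\,\sinh br}-\frac{2z-Q}{2abr}\Big]\frac{dr}r.\tag{6}$$
It extends meromorphically, with zeros at $-ja-kb$ and poles at $Q+ja+kb$ for $j,k\ge0$. It obeys $S(z)S(Q-z)=1$ and $S(z+a)=S(z)/(2\sin\frac{\pi z}b)$. In closed sectors of the upper and lower half planes,
$$S(z)\sim\exp\Big\{\pm\frac{i\pi}{2ab}\Big[(z-Q/2)^2-\frac{a^2+b^2}{12}\Big]\Big\}.$$
The function is holomorphic in $a$ near the positive axis, and these asymptotics are locally uniform there.

For small real $\kappa$ let $\gamma=Q/4+i\kappa$, and define an integral of relativistic Toda type [11,13],
$$\Psi(y)=\int_{e^{i\pi/4}\mathbb R}K(y,z)g_\gamma(z)\,dz,$$
$$K=e^{i\pi(y^2/2+2yz+z^2)/ab},\qquad g_\gamma(z)=\frac1{S(\frac Q2-\gamma+z)\,S(\frac Q2-\gamma-z)}.$$
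The function $\Psi$ is even in $y$, entire, analytic in $\kappa$, and symmetric in $a,b$. It satisfies
$$\Psi(y+a)-\Psi(y-a)=2e^{-2\pi\kappa/b}\sin(\pi y/b)\,\Psi(y).\tag{7}$$
Indeed, applying the difference of the two sides to $K$ gives a constant times
$$K(y,z+\tfrac a2)\cos\tfrac{\pi(z+a/2-\gamma)}b-K(y,z-\tfrac a2)\cos\tfrac{\pi(z-a/2+\gamma)}b .$$
Also $2\cos\frac{\pi(z\mp\gamma)}b\,g_\gamma(z\mp\frac a2)=g_{\gamma-a/2}(z)$. The integrand is thus the difference of two translates of $Kg_{\gamma-a/2}$. This function has no poles between the translated contours, so the integral vanishes.

For the moment let $\kappa=0$ and $a<b/3$, and write $y=x+it$. On the imaginary axis, $\Psi$ is a Gaussian times the Fourier transform of a nonzero function, so $\Psi\not\equiv0$. For bounded $x$ we have
$$|\Psi(x+it)|\le C\exp\Big[\frac{\pi|t|}{ab}\big(|x|-Q/2\big)\Big].\tag{8}$$
By evenness and Eq. (7), it suffices to prove this for $|x|\le a$ and $t\ge1$. For $z=\xi+ir$ away from the poles,
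$$|Kg_\gamma|\le C\exp\frac\pi{ab}\big[xt-2(\xi+x)(r+t)-Q|r|/2\big].$$
Move the contour so that it ascends $\xi=-x$ up to $r=-t$, crosses horizontally to $\xi=Q/4+a/2$, and then ascends again. The first two pieces obey Eq. (8). On the third, the bracket is linear between the values $(x-Q/2)t$ at $r=-t$ and $-(x+Q/2+a)t$ at $r=0$, and it decreases for $r>0$. The one pole crossed, $z=Q/4$, contributes with the value $-(x+Q/2)t$. This proves Eq. (8).

We also need a uniqueness property. Let $F$ and $H$ be holomorphic solutions of Eq. (7) near $|x|\le a$, both $O(e^{\pi|t|/b})$ there. By the equation, they are entire and $O(e^{n\pi|t|/b})$ for $|x|\le na$. The function $F(y)H(y+a)-F(y+a)H(y)$ changes sign under $y\to y+a$ and is $o(e^{\pi|t|/a})$, so it vanishes. The function
$$\langle F,H\rangle=F(y)H(y+a+b)+F(y+a)H(y+b)$$
has period $a$ and is $o(e^{2\pi|t|/a})$, so it is constant. It follows that $\langle F,F\rangle H=\langle H,F\rangle F$. In particular, *$H$ is a multiple of $F$ whenever $\langle F,F\rangle\neq0$.* For even $F$ this constant equals $F(Q/2)^2+F(\frac{b-a}2)^2$.

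We use this to give $\Psi$ a positive integrand. Let $\tilde S=S(\cdot\,|a,2b)$ and $\Gamma_w(k)=1/[\tilde S(w+ik)\tilde S(w-ik)]$, which is positive for real $k$ and $0<2w<a+2b$. In that range it is known that [11, Prop. C.1; 12]
$$\int_{\mathbb R}\Gamma_w(\xi)e^{i\pi k\xi/ab}d\xi=\sqrt{2ab}\;\Gamma_{a/2+b-w}(k)/\tilde S(2w).\tag{9}$$
We claim that, for all $a,b>0$ and $|\eta|<Q/2$,
$$\Psi(\tfrac b2+\eta)=\mathrm{const}\cdot\tilde S(\tfrac Q2+\eta)\tilde S(\tfrac Q2-\eta)\int_{\mathbb R}e^{\pi\eta k/ab}\,\Gamma_{Q/4-\eta/2}(k)\,\Gamma_{Q/4+b+\eta/2}(k)\,dk.\tag{10}$$

Suppose first that $a<b/3$, and consider the even function
$$F(y)=2\cos\frac{\pi y}a\int B_\zeta(y)\,C_\zeta\,d\zeta,$$
$$B_\zeta=\frac1{\tilde S(\zeta+\frac a2+y)\tilde S(\zeta+\frac a2-y)},\qquad C_\zeta=\frac1{\tilde S(-\zeta)\tilde S(b-\zeta)}.$$
The contour runs upward, with the poles of $B$ on its left and those of $C$ on its right. Such a contour exists for $t\ne0$. The shift equation gives
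$$B_\zeta(y+a)-B_\zeta(y-a)=4\sin\tfrac{\pi\zeta}b\sin\tfrac{\pi y}b\,B_{\zeta-a}(y),\qquad C_{\zeta-a}=-2\sin\tfrac{\pi\zeta}b\,C_\zeta .$$
Hence $F$ solves Eq. (7).

Move the contour to $\zeta=3a/4+ir$. The pole at $\zeta=0$ contributes a constant, since $1/B_0=2\cos(\pi y/a)$. For $|x|\le a$ the integrand is at most
$$C\exp\Big\{-\frac\pi{ab}\Big[(b-\tfrac{3a}4)|t|+(\tfrac Q2-\tfrac a4)|r|\Big]\Big\}.$$
So $F$ is holomorphic near that strip and is $O(e^{3\pi|t|/4b})$.

For real $y\in(-a/2,a/6)$ put $w_1=a/4+y/2$ and $w_2=a/4+(b-y)/2$. On the admissible contour $\zeta=-w_1+i\xi$, the integrand is $\Gamma_{w_1}(\xi)\,\Gamma_{w_2}(\xi+i(y+b/2))$. Following Ruijsenaars [11], apply Plancherel's formula and Eq. (9). This shows that $F(y)$ is the right side of Eq. (10), with constant $i$ and $\eta=-y-b/2$. The identity extends analytically to $|\eta|<Q/2$.

Positivity of that expression gives $\langle F,F\rangle\ne0$, so $\Psi$ is a multiple of $F$. Finally, divide out the constant in Eq. (10) by cross-multiplying with the case $\eta=0$. Both sides are then analytic in $a$, so the claim holds for all $a>0$.

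From now on the periods are $\tau$ and 1, and $Q=1+\tau$. By Eq. (10), $\Psi$ at $\kappa=0$ is a constant multiple of a real function $P$ that is positive on $[-1,1]$. For $\kappa=-(\ln\epsilon)/2\pi$, divide $\Psi$ by the same constant and take the real part on the real axis. This gives an even real function, again denoted $P$, with
$$P(y+\tau)-P(y-\tau)=2\epsilon\sin(\pi y)P(y),\qquad P(y+1)-P(y-1)=2\epsilon^{1/\tau}\sin(\pi y/\tau)P(y).\tag{11}$$
The quantity $\langle P,P\rangle$ has periods $\tau$ and 1, so it is constant. It is positive for $\epsilon$ near 1, and we normalize it to
$$P(y)P(y+1+\tau)+P(y+\tau)P(y+1)=1.\tag{12}$$
On bounded intervals, $P$ differs from its value at $\epsilon=1$ by $O(1-\epsilon)$.

Let $P_\tau$, $P_1$ and $P_{1\tau}$ be the averages of $P$ over the shifts $\pm\tau$, $\pm1$ and $\pm1\pm\tau$. Then Eq. (12) reads $PP_{1\tau}+P_\tau P_1=1$, so that
$$\Omega=\begin{pmatrix}P_1&P\\P_{1\tau}&-P_\tau\end{pmatrix}\quad\text{has inverse}\quad\Omega^{-1}=\begin{pmatrix}P_\tau&P\\P_{1\tau}&-P_1\end{pmatrix}.$$
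Both $P_1(y+n\tau)$ and $(-1)^nP(y+n\tau)$ solve Eq. (5). Therefore $A(y)\Omega(y)=\Omega(y+\tau)\sigma$. Exchanging the periods, and using $1/\tau\equiv\tau \pmod 2$, gives $\Omega(y+1)\tilde A(y/\tau)=\sigma\Omega(y)$, where $\tilde A$ has coupling $\epsilon^{1/\tau}$.

The formula
$$v(y)=\Omega(y)\,\tilde v(y/\tau)\tag{13}$$
thus maps $\mathcal V_{\epsilon^{1/\tau}}$ onto $\mathcal V_\epsilon$. It exchanges $\mathcal T$ with $\mathcal R$ and preserves $|\det|$, so it is an isometry. This is the exact renormalization.

**The third step** is to compute the multiplier. In this step and the next, $P$ is taken at $\epsilon=1$. The matrix $\Omega(0)$ has determinant $-1$ and trace $T=P(1)-P(\tau)$. We find $T$ from two contour integrals. Put $m=(1-\tau)/2$, so that $Qm=2\tau$, and let $P_\pm(y)=P(y+m)\pm P(y-m)$.

The transform $\hat P(k)=(2\tau)^{-1/2}\int P(it)e^{\pi kt/\tau}dt$ converges for $|\mathrm{Re}\,k|<Q/2$ and is bounded on $|\mathrm{Re}\,k|\le\tau$. A contour shift shows that it solves the first of Eqs. (11). Uniqueness and Fourier inversion then give $\hat P=\pm P$.

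By Eqs. (11), the function $E(y)=[P(y+Q/2)-P(y-Q/2)]/\sin(\pi y/m)$ satisfies
$$E(y+m)+E(y-m)=-4\cos(\pi my/\tau)P(y).$$
It is regular at 0, has residue $-mT/\pi$ at $m$, and obeys the bound (8) for large $|t|$. Multiply the identity by $e^{-i\pi ky/\tau}$ and integrate up the imaginary axis, passing to the right of 0. For $|k|<\tau$ this gives
$$2\cos\frac{\pi km}\tau\int_{i\mathbb R}E(y)e^{-i\pi ky/\tau}dy-2imT=\mp2i\sqrt{2\tau}\,P_+(k).$$
Both sides are analytic for $|\mathrm{Re}\,k|<Q/2$. At $k=Q/4$ the cosine vanishes, and so
$$P_+(Q/4)^2=mT^2/Q.\tag{14}$$

For the second integral, let $Z=P_-^2\cot(2\pi y/Q)+P_+^2\tan(2\pi y/Q)$ and $H_b(y)=\sin(\pi y/b)P(y+\frac b2)P(y-\frac b2)$. Equations (11) give
$$Z(y+\tfrac Q2)-Z(y-\tfrac Q2)=8P\,[P_1\cos\pi y-P_\tau\cos(\pi y/\tau)]$$
$$=4[H_1(y+\tfrac12)-H_1(y-\tfrac12)]-4[H_\tau(y+\tfrac\tau2)-H_\tau(y-\tfrac\tau2)].$$
Integrate along the same path from $-iL$ to $iL$, and close the contours horizontally.

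On the left, the poles of $Z$ at $Q/2$ and $\pm Q/4$ contribute $iQ[T^2-2P_+(Q/4)^2]$. The horizontal pieces vanish as $L\to\infty$. To see this, write
$$Z=-4\cot(2\pi y/Q)P(y+m)P(y-m)+2P_+^2/\sin(4\pi y/Q).$$
By Eq. (8), this is bounded on $|x|\le Q/2$ for large $|t|$, and it tends to zero for $|x|<Q/2$.

On the right, Eqs. (11) and (12) give
$$2\cos(\pi y)P(y+\tfrac12)P(y-\tfrac12)=1-P(y+\tfrac12-\tau)P(y-\tfrac12)-P(y+\tfrac12)P(y-\tfrac12+\tau),$$
and the analogous identity with the periods exchanged. By Eq. (8), $H_b(x\pm iL)\to\pm i/2$ boundedly on $|x|<b/2$, for $b=1$ and $b=\tau$. The right side therefore tends to $4i(1-\tau)$.

Hence $T^2-2P_+(Q/4)^2=8m/Q$. Together with Eq. (14), this gives $T^2=8/Q=4/\omega$. We show below that $T>0$. Thus
$$T=2\omega^{-1/2}=\Lambda-1/\Lambda,\tag{15}$$
and the eigenvalues of $\Omega(0)$ are $\Lambda$ and $-1/\Lambda$.

**The fourth step** is to show that no phase gives faster growth. The key fact is that $P$ is strongly convex on $[0,\tau]$. Take $(a,b)=(1,\tau)$ in Eq. (10) and use Eq. (6). For $|\eta|\le\tau/2$, the function $P(\tau/2+\eta)$ is a constant times $e^{\nu(\eta)}\int e^{\pi\eta k/\tau+\Phi(\eta,k)}dk$, where
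$$\nu''=-\int_0^\infty\frac{2r\cosh2\eta r}{\sinh r\cosh\tau r}\,dr\ \ge\ -\frac{\pi^2}{2\cos^2(\pi\tau/2)}>-5.681,$$
$$\Phi=\int_0^\infty\Big[\frac{2\sinh(Qr/2)\cosh((\tau+\eta)r)\cos2kr}{\sinh r\,\sinh2\tau r}-\frac Q{2\tau r}\Big]\frac{dr}r .$$
Note that $4\Phi_{\eta\eta}+\Phi_{kk}=0$. After the substitution $k\to k+\eta/2$, the second $\eta$-derivative of the exponent is therefore $\pi/\tau+\Phi_{\eta k}$. The second derivative of the logarithm of the integral is at least the mean of this quantity, weighted by the integrand.

Since $\Phi$ is even in $k$, the mean of $\Phi_{\eta k}$ has modulus at most $(\pi|\eta|/\tau)\sup|k\Phi_{\eta k}|$. Now $\Phi_{\eta k}=-2\int_0^\infty D(r)\sin2kr\,dr$, with
$$D(r)=2r\,\frac{\sinh(Qr/2)}{\sinh r}\,\frac{\sinh((\tau+\eta)r)}{\sinh2\tau r}\le2re^{-r/2}.$$
Each factor is log-concave, so $D$ is unimodal. Integration by parts gives $|k\Phi_{\eta k}|\le2\max D\le8/e$. Altogether,
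$$(\ln P)''\ge\pi/\tau-5.681-4\pi/e>3\qquad\text{on }[0,\tau].$$

Write $s=P(0)$. We have $P'(0)=0$, and differentiating the first of Eqs. (11) at 0 gives $P'(\tau)=\pi s$. Hence
$$P''\ge3s,\qquad0\le P'\le\pi s,\qquad s\le P\le1.75s\qquad\text{on }[0,\tau].\tag{16}$$
The recurrence gives $P'(\tau+y)\ge\pi s(2\cos\pi\tau-1)>0$ for $0\le y\le\tau$. For $\tau\le y\le\frac12$, it expresses $P(y+\tau)$ through increasing functions. So $P$ increases on $[0,\frac12+\tau]$. Also
$$P_\tau(y)\ge P(\tau)\qquad(0\le y\le\tfrac12).\tag{17}$$
For $y\le\tau$ this follows from
$$P_\tau(y)=P(\tau-y)+\sin(\pi y)P(y)\ge P(\tau)+s\big(\tfrac32y^2-\tfrac{\pi^3}6y^3\big).$$
For larger $y$, the function $P_\tau$ increases.

Let $V_j(y)=2\sin\pi(y+j\tau)$. At $y=0$, the values for $j=1,\dots,4$ are $1.3510,\ 1.9923,\ 1.5872,\ 0.3484$. Four steps of the recurrence, with $1=4\tau+\tau^2$, give $P(1)\ge7.2P(\tau-\tau^2)+6.2P(\tau^2)$. By convexity and Eq. (16),
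$$P(1)\ge13.4\,P(\tau/2),\qquad P(\tau)\le1.38\,P(\tau/2)\le0.11\,P(1).\tag{18}$$
In particular $T>0$. Equation (12) gives $P(1)P(\tau)\le1$, and so $\Lambda\ge P(1)$ by Eq. (15).

To control $P$ near 1, put $\rho(y)=P(1-\tau-y)/P(1-y)$. Equations (11) and (12) become
$$\frac1{\rho(y)}=V_1(y)+\rho(y+\tau),\qquad\frac1{P(1-y)}=P(\tau-y)+[2\sin\pi y+\rho(y)]P(y).\tag{19}$$
Starting from $0<\rho(3\tau)\le1$, the first relation gives $\rho(\tau)<0.421$ and $0.564<\rho(0)<0.578$. For $0\le y\le\tau$ it gives $\rho(y+\tau)<0.631$ and $\rho(y)>0.38$.

On $[0,\tau+\tau^2]$, the recurrence gives $P'\le7.4P(\tau^2)$. For $0\le y\le\tau/2$, monotonicity and the first of Eqs. (19) then give, in turn,
$$\rho(2\tau)-\rho(2\tau+y)\le7.4y,$$
$$\rho(\tau+y)-\rho(\tau)\le0.421\cdot0.631\,(2\pi+7.4)y\le3.7y,$$
$$\rho(0)-\rho(y)\le0.578^2(2\pi\cos\pi\tau+3.7)y\le2.8y.$$
In this range $2\sin\pi y-\pi y\ge2.9y$. The second of Eqs. (19), with Eq. (16), now shows that $P(1-y)\le P(1)$. Since $\pi/\tau<13.4$, we conclude that
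$$P_1(y)=P(1-y)+\sin(\pi y/\tau)P(y)\le(1+y)P(1)\qquad(0\le y\le\tau/2).\tag{20}$$

We can now iterate Eq. (13). Fix $\epsilon_*$ close to 1, let $\epsilon_j=\epsilon^{1/\tau^j}$, and let $N$ be the largest integer with $\epsilon_{N+2}\ge\epsilon_*$. Then $1-\epsilon$ is comparable to $\tau^N$, and $\sum_{j\le N}(1-\epsilon_j)$ is bounded. Write $(X_j,Y_j)$ and $f_j$ for the quantities at coupling $\epsilon_j$.

The coefficients in the next two formulas are written at $\epsilon=1$; their true values differ by $O(1-\epsilon_j)$. The first row of $\Omega$ and the bound on $|Y+uX|$ give
$$f_j(y)\le P(1-y)f_{j+1}(y/\tau)+P(y)f_{j+1}(y/\tau-\tau)\qquad(0\le y\le\tfrac12).\tag{21}$$
For $0\le y\le\tau/2$, put $y'=y/\tau$ and eliminate $Y_{j+1}$ with the first row of $\Omega^{-1}$. This gives
$$X_j(y)=\alpha X_{j+1}(y')+\beta X_{j+2}(y'/\tau),\qquad\beta=\frac{P(y)}{P(y')},\quad\alpha=P_1(y)-\beta P_\tau(y').\tag{22}$$
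Here $0<\beta\le1$ and $P_\tau(y')\le2.75P(y')$. Two steps of the recurrence, with $V_1(y)\ge1.35$ and $V_2(y)\ge1.9$, give $P(1-y)\ge4.9P(y)$. Hence $\alpha\ge2.1s$.

Introduce the weight $h(y)=1-\frac38\,\mathrm{dist}(y,\mathbb Z)$. We check three ranges of $y$.

(i) Let $0\le y\le\tau/2$. By Eq. (15), $1/\Lambda-P(\tau)=\Lambda-P(1)\ge0$. Equations (17) and (20) then give
$$\alpha+\beta/\Lambda\le P_1(y)+\Lambda-P(1)\le\Lambda(1+y).$$
The resulting upper bound on $\alpha$ is at least $T$. Therefore
$$\alpha h(y')+\beta/\Lambda\le\Lambda(1+y)-\frac{3Ty}{8\tau}\le\Lambda h(y),$$
because $3T/8\tau>4>11\Lambda/8$.

(ii) Let $y=r\tau$ with $\frac12\le r\le1$. Equations (16) and (19) give
$$1/P(1)\le P(y)+(1.32-0.742r)s,\qquad 1/P(1-y)\ge s+(0.38+1.35r)P(y).$$
Since $P(y)\ge s$, it follows that
$$\frac{P(1-y)}{P(1)}\,h(y/\tau)\le\frac{5+3r}8\max\Big\{\frac{2.32-0.742r}{1.38+1.35r},\ \frac1{0.38+1.35r}\Big\}\le0.78.$$
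With Eq. (18), we get $P(1-y)h(y/\tau)+P(y)\le0.89P(1)\le\Lambda h(y)$.

(iii) Let $\tau\le y\le\frac12$. By monotonicity and the recurrence, $P(y)\le P(1-2\tau)$ and
$$P(1-y)\le P(1-3\tau)+2P(1-2\tau)\le P(1-\tau)+0.008P(1-2\tau).$$
Hence
$$P(1-y)+P(y)\le P(1)\big[\rho(0)+1.008\big(1-V_1(0)\rho(0)\big)\big]\le0.81P(1)\le\Lambda h(y).$$

Let $M_j=\max(f_j/h)$. Using Eq. (22) in range (i) and Eq. (21) in the other two, we obtain
$$M_j\le[1+C(1-\epsilon_j)]\max\{\Lambda M_{j+1},\Lambda^2M_{j+2}\}.$$
The couplings $\epsilon_N$ and $\epsilon_{N+1}$ lie in a fixed compact subset of $(0,1)$, so $M_N$ and $M_{N+1}$ are bounded. Thus $\max|U|\le C\Lambda^N$. By Eq. (4), $1/d\le C\Lambda^{2N}$ for every curve.

**The last step** is to show that every curve attains this rate. Start at $y=\tau^N\eta$ with $0\le\eta\le\frac12$, and apply Eq. (22) $N$ times. All its coefficients are bounded below by positive constants. At level $j$ they equal $T$ and 1, up to $O(\tau^{N-j})$. Hence, for $\epsilon_*$ close enough to 1,
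$$X_0(\tau^N\eta)=L\,[X_N(\eta)+t\,X_{N+1}(\eta/\tau)],\qquad L\ge c\Lambda^N,\quad0\le t\le\frac1{2s}.$$
The bound on $t$ holds because $t$ is at most the last ratio $\beta/\alpha$.

Consider the three points $y=0,\ 2\tau^{N+1},\ 2\tau^{N+2}$. At each of them, $X_0(y)$ is a linear function of $(X,Y)=v_N(0)$, with norm at least $c\Lambda^N$. We compare their slopes, meaning the coefficient of $Y$ divided by that of $X$. Up to errors that vanish as $\epsilon_*\to1$,
$$X_{N+1}(2)=X_{N+1}(0)=P(\tau)X+sY,\qquad X_N(2\tau)=X-V_1(0)Y.$$

At the first point, the slope is $ts/[1+tP(\tau)]$, which lies in $[0,\frac12]$. At the second, it is $[ts-V_1(0)]/[1+tP(\tau)]$, which lies in $[-1.36,-0.45]$.

The third point is the second taken one level deeper. Its linear function is proportional to $X_{N+1}(0)-\mu Y_{N+1}(0)$, with $\mu\in[0.45,1.36]$. Applying $\Omega(0)^{-1}$ turns this into
$$[P(\tau)-\mu\rho(0)P(1)]X+[s+\mu P(1)]Y.$$
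By Eq. (18) the first bracket is negative, so the slope is below $-1/\rho(0)<-1.7$.

The three directions are thus uniformly separated. For any vector $v_N(0)$, at least two of the three functions have modulus at least $c\Lambda^N|v_N(0)|$. Given an orthonormal pair $v,v'$, one of the three points therefore serves for both. At that point
$$|X_0X_0'|\ge c\Lambda^{2N}|v_N(0)|\,|v_N'(0)|\ge c\Lambda^{2N},$$
since the pair has determinant $\pm1$. So $1/d$ is comparable to $\Lambda^{2N}$ for every curve. As $1-\epsilon$ is comparable to $\tau^N=\omega^{3N}$, Eq. (3) is proved.

The same exponent measures the cancellation of stretch exponents discussed in Ref. [3]. Let $B(\phi)$ have as columns the real and imaginary parts of $(U(\phi),-iU(\phi-\omega))$. The $n$-step transfer matrix of Eq. (2) is $B(\phi+n\omega)J^nB(\phi)^{-1}$, where $J$ is a quarter turn. Its norm is at most $\max\|B\|^2$, and it approaches this value along odd $n$ with $n\omega\to0\pmod1$. By the bounds above, $\max\|B\|^2$ is comparable to $(1-\epsilon)^{-\delta}$. In the angle variable $\arctan x$, the supremum and infimum of the sums of stretch exponents, over all orbits and all times, are therefore
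$$\pm2\delta\ln\frac1{1-\epsilon}+O(1).$$

In summary, every invariant curve of the golden mean Harper map at zero energy collides with itself at the rate $(1-\epsilon)^\delta$. The exact exponent, $\delta=1.4702\ldots$, is about five percent above the earlier fit. It comes from the renormalization multiplier at the phase $\phi=1/4$, where the forcing vanishes.

The kernel $\Psi$ exists for any pair of periods, but our evaluation of the multiplier and our comparison of phases are specific to the golden mean. The exponents at other frequencies and energies, and their universality in the perturbed maps of Ref. [3], are not addressed here.

---

[1] C. Grebogi, E. Ott, S. Pelikan and J. A. Yorke, Physica D **13**, 261 (1984).

[2] A. Bondeson, E. Ott and T. M. Antonsen, Phys. Rev. Lett. **55**, 2103 (1985); J. A. Ketoja and I. I. Satija, Physica D **109**, 70 (1997).

[3] A. Prasad, R. Ramaswamy, I. I. Satija and N. Shah, Phys. Rev. Lett. **83**, 4530 (1999); arXiv:chao-dyn/9909039.

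[4] À. Haro and J. Puig, Chaos **16**, 033127 (2006).

[5] S. Datta, T. Jäger, G. Keller and R. Ramaswamy, Nonlinearity **17**, 2315 (2004).

[6] J. Puig, arXiv:math/0503356; A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010).

[7] K. Bjerklöv and M. Saprykina, Nonlinearity **21**, 557 (2008); T. Ohlson Timoudas, arXiv:1809.05418.

[8] H. Koch, arXiv:1907.06804; H. Koch and S. Kocić, arXiv:1911.09172.

[9] V. Buslaev and A. Fedotov, arXiv:math-ph/0206020. For an exact renormalization of the Maryland model by this method, see A. Fedotov and F. Sandomirskiy, arXiv:1311.6930.

[10] P. B. Wiegmann and A. V. Zabrodin, Phys. Rev. Lett. **72**, 1890 (1994); Y. Hatsugai, M. Kohmoto and Y.-S. Wu, Phys. Rev. Lett. **73**, 1134 (1994). Up to normalization, $U$ is the $q$-exponential of M. E. H. Ismail and R. Zhang, Adv. Math. **109**, 1 (1994), taken at $|q|=1$.

[11] S. Ruijsenaars, SIGMA **7**, 101 (2011); arXiv:1111.0115.

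[12] N. Belousov, S. Derkachov, S. Kharchev and S. Khoroshkin, arXiv:2303.06383 and arXiv:2303.06382, appendices on the double sine function.

[13] S. Kharchev, D. Lebedev and M. Semenov-Tian-Shansky, Commun. Math. Phys. **225**, 573 (2002).
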